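# Approximation schemes for asymmetric TSP on graphs of small treewidth and on minor-free graphs with reversible tours

Claude

*Autonomous unpublished manuscript*

## Abstract

The Asymmetric Traveling Salesperson Problem (ATSP) asks for a cheapest closed walk through all vertices of a digraph. Marx, Salmasi and Sidiropoulos gave a constant-factor approximation on nearly-embeddable graphs. They also showed that solving the problem exactly is hard when parameterized by pathwidth.

We give a $(1+\varepsilon)$-approximation for arbitrary costs on digraphs of treewidth $t$, in time $(t/\varepsilon)^{O(t)}$ times a polynomial. We then consider digraphs excluding a fixed minor, which include nearly-embeddable graphs. For fixed $\varepsilon$, in time $n^{O(\log\log n)}$ we find a tour that costs at most $(1+\varepsilon)$ times the optimum, plus $\varepsilon$ times the cost of running an optimal tour backwards. This is an approximation scheme whenever some optimal tour can be reversed at a constant multiple of its cost. Arcs incident to apices need not be reversible, and both results hold when only a subset of the vertices must be visited.

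We do not obtain a polynomial-time approximation scheme for all nearly-embeddable instances.

## 1 Introduction

In ATSP we are given a strongly connected digraph $\vec G$ with positive arc costs $c$, and we seek a cheapest closed walk visiting every vertex. In *subset ATSP* the walk only has to visit a given set $U$ of terminals.

The first constant-factor approximations relied on topological restrictions. Oveis Gharan and Saberi [OS11] treated bounded orientable genus, and Erickson and Sidiropoulos [ES14] added the non-orientable case. Marx, Salmasi and Sidiropoulos [MSS16] considered graphs with $a$ apices, genus $g$, and $k$ vortices of width $p$. They obtained the ratio $O(a(g+k+1)+p^2)$ in time $n^{O((a+p)(g+k+1)^4)}$.

Svensson, Tarnawski and Végh [STV20] then gave a constant ratio for all digraphs. After improvements by Traub and Vygen [TV22] and Vygen [Vyg26], the best published ratio we know is approximately $12.2604+\varepsilon$, due to Hajiaghayi and Yun [HY26]. For nearly-embeddable graphs, the remaining question is therefore how close to $1$ the ratio can be made.

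For symmetric costs, minor-free graphs have polynomial-time approximation schemes [DHK11, BLW17]. Suppose that reversing any tour multiplies its cost by at most $\beta$. Symmetrizing the costs and applying these schemes gives only the ratio $(1+\beta)/2+\varepsilon$.

On digraphs of treewidth $t$, ATSP can be solved exactly in time $n^{O(t)}$ [MNSS21, BFF+25], and the reduction in [MSS16] shows that it is W[1]-hard. The obstacle is that a tour can pass through each vertex of a separator many times.

### 1.1 Our contribution

Let $d$ be the shortest-path distance in $\vec G$. For a closed walk $O$ and a vertex set $A$, define the *reversal cost*
$$
\operatorname{rev}_A(O)=\sum_{\substack{(u,v)\in O\\ u,v\notin A}} d(v,u),
$$
where arcs are counted with multiplicity. We write $|I|$ for the encoding length of the input.

**Theorem 1.1.** *Fix $h$. There is a randomized algorithm with the following guarantee. Its input is an $n$-vertex instance of subset ATSP, a number $\varepsilon\in(0,1)$, and a set $A$ of $O(\log n)$ vertices such that the underlying graph of $\vec G-A$ is $K_h$-minor-free. With probability at least $1-2^{-n}$, it returns a tour of cost at most*
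$$
\min_{O}\ \big[(1+\varepsilon)\,c(O)+\varepsilon\cdot \operatorname{rev}_A(O)\big],
$$
*where $O$ ranges over all tours visiting the terminals. The running time is*
$$
n^{O_h\left(\varepsilon^{-1}\log(\varepsilon^{-1}\log n)\right)}\cdot |I|^{O(1)} .
$$

Nearly-embeddable graphs with fixed parameters exclude a fixed minor. One may take $A=\emptyset$, in which case no embedding is needed, or let $A$ be the set of apices. Applying the theorem with $\varepsilon/(1+\beta)$ gives the following.

**Corollary 1.2.** *Fix $a,g,k,p,\beta,\varepsilon$. Consider instances on $(a,g,k,p)$-nearly embeddable digraphs, with given apex set $A$, in which some optimal tour $O$ satisfies $\operatorname{rev}_A(O)\le\beta\,c(O)$. These instances admit a randomized $(1+\varepsilon)$-approximation in time $n^{O(\log\log n)}|I|^{O(1)}$.*

The hypothesis holds, for example, if every arc $e$ avoiding $A$ lies on a cycle of cost at most $(1+\beta)c(e)$. The arcs incident to $A$ are unrestricted. For instances that fail the hypothesis, Corollary 3.3 gives a bicriteria guarantee.

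The main ingredient of Theorem 1.1 is the following result, which makes no assumption about reversal costs.

**Theorem 1.3.** *For every $\varepsilon\in(0,1)$, subset ATSP on digraphs of treewidth $t\geq 2$ has a deterministic $(1+\varepsilon)$-approximation with running time*
$$
(t\log n/\varepsilon)^{O(t)}\,|I|^{O(1)},
$$
*which is at most $(t/\varepsilon)^{O(t)}|I|^{O(1)}$.*

Thus the hardness for pathwidth shown in [MSS16] does not extend to approximation. For fixed $\varepsilon$, the running time is polynomial up to treewidth $O(\log n/\log\log n)$. Section 6 shows that the dependence on $1/\varepsilon$ cannot be made polynomial with an exponent independent of $t$, unless FPT $=$ W[1].

**What is not proved.** The natural goal is a polynomial-time approximation scheme for all costs on every proper minor-closed class. Our results fall short of it in two ways. The exponent in Theorem 1.1 is $O(\log\log n)$ rather than a constant. The additive term can also be large when the optimal tour uses long one-way cycles. In particular, we do not improve the worst-case polynomial-time ratio over all nearly-embeddable instances.

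**Closest earlier work.** Embeddings of minor-free metrics into polylogarithmic treewidth with distortion $1+\varepsilon$ are due to Cohen-Addad, Le, Pilipczuk and Pilipczuk [CLPP23]; see also [CCC+25]. We use the recent logarithmic bound of Le [Le26] as a black box. Following it with the exact dynamic program would give an exponent of order $\log n$, and Theorem 1.3 reduces this to $\log\log n$.

Storing rounded numbers along a decomposition of logarithmic depth is a technique of Lampis [Lam14]. Rounding each vertex's degree separately is not enough here, since an almost balanced digraph can be very expensive to balance. We round the flows between pairs of separator vertices instead, and keep conservation exact. Flows between pairs of portals also appear in the Euclidean vehicle routing scheme of [FGM+26].

### 1.2 Overview of the algorithm

**Step 1: Passing to small treewidth.** We give each arc an undirected length equal to the cost of its shortest round trip, subdivide it twice, and embed the resulting graph into a graph of logarithmic treewidth. The subdivision forces a nearly shortest host path to follow the original arc in the correct direction. Only the excess length is paid at round-trip prices.

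**Step 2: Rounding the flow across a separator.** The part of a tour on one side of a separator decomposes into cycles and paths between separator vertices. We add small multiples of these paths, selected by a maximum spanning forest. This moves the boundary imbalance into a set of $(t\log n/\varepsilon)^{O(t)}$ vectors. No arc is ever reversed.

**Step 3: Making the roundings compatible.** We scale the tour by a factor that decreases from the root of the decomposition to its leaves. The rounded flow at a node then dominates the rounded flows at its children. The difference is an ordinary flow with no connectivity requirement.

**Step 4: Dynamic programming.** The table records a rounded imbalance and a connectivity pattern. Each transition solves one minimum-cost flow problem. At the root, flow integrality turns the fractional solution into a tour.

### 1.3 Organization

Section 2 fixes notation. Section 3 derives Theorem 1.1 from Theorem 1.3. Section 4 proves the rounding lemma, and Section 5 presents the dynamic program. Section 6 gives the lower bound.

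## 2 Notation

**Graphs.** Write $V=V(\vec G)$ and $E=E(\vec G)$. We discard loops and keep only the cheapest of any parallel arcs. Minors, treewidth and connected components refer to the underlying undirected graph. For $S\subseteq E$, let $V(S)$ be the set of endpoints of its arcs and $\mathbf 1_S$ its incidence vector. The unit vector of a vertex $v$ is $\chi_v$.

**Tours.** We assume $|U|\ge2$. A *tour* is a closed walk visiting $U$, and $\mathsf{OPT}$ is the minimum cost of a tour. An optimal tour is a concatenation of $|U|$ shortest paths, so it has at most $n^2$ arcs, counted with multiplicity.

**Flows.** A *flow* is a vector $z\in\mathbb R_{\ge0}^E$. Its cost is $c(z)=\sum_e c(e)z(e)$, and its *imbalance* is given by
$$
\partial z(v)=z(\delta^+(v))-z(\delta^-(v)).
$$
A *circulation* is a flow with $\partial z=0$. Since $\vec G$ is strongly connected, every vector $b\in\mathbb Q^V$ whose coordinates sum to zero is the imbalance of some flow. A cheapest such flow can be computed in polynomial time, and we denote it by $\operatorname{flow}(b)$.

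**Lemma 2.1.** *Let $S\subseteq E$ be such that $(V(S)\cup U,S)$ is connected, and let $z\ge\mathbf 1_S$ be a circulation. Then a tour of cost at most $c(z)$ can be computed in polynomial time.*

*Proof.* The minimum-cost circulation problem with lower bounds $\mathbf 1_S$ has an integral optimum $z'$, and $c(z')\le c(z)$. View $z'$ as a multidigraph. Its component containing $S$ is balanced and contains $U$. An Euler tour of this component is the required tour. ∎

## 3 An approximation scheme for minor-free graphs

We use the following embedding theorem.

**Theorem 3.1 (Le [Le26]).** *Fix $h$. Let $\Gamma$ be a connected $K_h$-minor-free graph on $N$ vertices with positive edge lengths, and let $\gamma\in(0,1)$. In polynomial time one can sample an edge-weighted graph $H$ on $V(\Gamma)$, of treewidth $O_h(\gamma^{-1}\log N)$, such that for all vertices $x,y$,*
$$
d_H(x,y)\ge d_\Gamma(x,y)
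\qquad\text{and}\qquad
\mathbb E[d_H(x,y)]\le(1+\gamma)\,d_\Gamma(x,y).
$$

We may assume $h\ge4$. Call an arc *ordinary* if neither endpoint is in $A$. For an ordinary arc $e=(u,v)$, put
$$
w(e)=c(e)+d(v,u).
$$

We construct three graphs.

1. The undirected graph $\Gamma$ is obtained from $\vec G-A$ by replacing each arc $e$ with its own path of three edges, each of length $w(e)/3$. Subdividing edges and adding parallel edges create no $K_h$ minor for $h\ge4$. Hence $\Gamma$ is $K_h$-minor-free. It has $O(n^2)$ vertices.

2. The digraph $\vec G'$ has vertex set $V(\Gamma)\cup A$ and contains all arcs of $\vec G$ incident to $A$. Each edge on the path replacing $e=(u,v)$ gives a *forward* arc of cost $c(e)/3$ and a *backward* arc of cost $d(v,u)/3$. Let $d'$ be the distance in $\vec G'$. A simple path between vertices of $V$ that uses an edge of a replacing path must traverse that path completely. Therefore $d'=d$ on $V\times V$.

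3. Apply Theorem 3.1 to each component of $\Gamma$, and let $H$ be the union of the sampled graphs. The digraph $\vec H$ also has vertex set $V(\Gamma)\cup A$ and contains all arcs of $\vec G$ incident to $A$. For every edge $xy$ of $H$, it has arcs $(x,y)$ and $(y,x)$ of costs $d'(x,y)$ and $d'(y,x)$.

The digraph $\vec H$ is strongly connected and has treewidth $O_h(\gamma^{-1}\log n)+|A|$. Its distances are at least those of $\vec G'$. Thus a tour in $\vec H$ gives a tour in $\vec G$ of no greater cost, by visiting the terminals in the same order along shortest paths.

**Lemma 3.2.** *Let $(p,q)$ be a forward arc on the path replacing $e$, and set*
$$
X_{pq}=d_H(p,q)-w(e)/3 .
$$
*Then $X_{pq}\ge0$, $\ \mathbb E[X_{pq}]\le\gamma\, w(e)/3$, and*
$$
d_{\vec H}(p,q)\le c(e)/3+2X_{pq}.
$$

*Proof.* A $p$–$q$ path in $\Gamma$ that avoids the edge $pq$ forms a cycle with it. Such a cycle contains all three edges replacing $e$, so the path has length at least $2w(e)/3$. In particular $d_\Gamma(p,q)=w(e)/3$, and the first two claims follow from Theorem 3.1.

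Take a shortest $p$–$q$ path in $H$ and replace each of its edges with a shortest path in $\Gamma$. This gives a walk $W$ in $\Gamma$ of length $\ell\le d_H(p,q)$. Let $c'(W)$ be its cost as a directed walk in $\vec G'$. By the definition of the costs in $\vec H$,
$$
d_{\vec H}(p,q)\le c'(W).
$$
Traversing any edge of $\Gamma$ in either direction costs at most the length of that edge. We distinguish two cases.

If $W$ traverses $pq$ from $p$ to $q$, then
$$
c'(W)\le c(e)/3+\big(\ell-w(e)/3\big)\le c(e)/3+X_{pq}.
$$

Otherwise, erasing loops from $W$ gives a simple $p$–$q$ path that avoids $pq$. Hence $\ell\ge2w(e)/3$, and
$$
c'(W)\le\ell\le2\big(\ell-w(e)/3\big)\le2X_{pq}. \qquad\qquad ∎
$$

*Proof of Theorem 1.1.* Set $\gamma=\varepsilon/16$, sample $\vec H$, and apply Theorem 1.3 to $\vec H$ with accuracy $\varepsilon/4$.

Let $O$ attain the minimum in the statement. Let $X$ be the sum of the variables $X_{pq}$ over the three forward arcs of every ordinary arc of $O$, counted with multiplicity. By Lemma 3.2, $\vec H$ has a tour of cost at most $c(O)+2X$. Moreover, $X\ge0$ and
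$$
\mathbb E[X]\le\gamma\big(c(O)+\operatorname{rev}_A(O)\big).
$$
By Markov's inequality, with probability at least $1/2$ the tour we compute costs at most
$$
\Big(1+\frac\varepsilon4\Big)\Big(c(O)+\frac\varepsilon4\big(c(O)+\operatorname{rev}_A(O)\big)\Big)
\le(1+\varepsilon)\,c(O)+\varepsilon\operatorname{rev}_A(O).
$$
We repeat the procedure $n$ times and return the cheapest tour.

The treewidth of $\vec H$ is $t=O_h(\varepsilon^{-1}\log n)$. Substituting this into Theorem 1.3 gives
$$
(t\log n/\varepsilon)^{O(t)}=n^{O_h\left(\varepsilon^{-1}\log(\varepsilon^{-1}\log n)\right)},
$$
as required. ∎

For arbitrary costs we obtain the following consequence. A *wrong-way step* traverses an arc from its head to its tail.

**Corollary 3.3.** *Fix $h$ and $\varepsilon\in(0,1)$. For every instance of subset ATSP on a $K_h$-minor-free digraph, a closed walk through all terminals with the following properties can be found with high probability in time $n^{O(\log\log n)}|I|^{O(1)}$:*

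1. *its forward steps have total cost at most $(1+\varepsilon)\mathsf{OPT}$;*
2. *the arcs on its wrong-way steps have total cost at most $\varepsilon\,\mathsf{OPT}$.*

*Proof.* For every arc $e$, add a reverse arc of cost $2c(e)/\varepsilon$. The underlying graph does not change. In the new instance, an optimal tour of the original instance has reversal cost at most $2\,\mathsf{OPT}/\varepsilon$.

Theorem 1.1 with $A=\emptyset$ and accuracy $\varepsilon^2/3$ returns a tour of cost at most
$$
(1+\varepsilon^2/3+2\varepsilon/3)\,\mathsf{OPT}\le(1+\varepsilon)\,\mathsf{OPT}.
$$
This proves (1). Measured in the original costs, the wrong-way steps contribute at most $(\varepsilon/2)(1+\varepsilon)\mathsf{OPT}\le\varepsilon\,\mathsf{OPT}$, which proves (2). ∎

## 4 Rounding the flow across a separator

Fix an integer $\kappa\ge2$ and a rational number $\eta\in(0,1]$. Define
$$
\mathcal N=\Big\{\,j\,\eta\,2^s\ :\ j,s\in\mathbb Z,\ \ |j|\le\frac{4\kappa^2+2}{\eta},\ \ 0\le s\le2\log_2 n\,\Big\}.
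$$
For a vertex set $B$ with $|B|\le\kappa$, let $\mathcal C(B)$ be the set of sums of at most $\kappa$ vectors of the form
$$
a\,(\chi_p-\chi_q),\qquad a\in\mathcal N,\quad p,q\in B.
$$
We call these sums *rounded imbalances*. The set $\mathcal C(B)$ can be enumerated directly from its definition, and
$$
|\mathcal C(B)|\le(\kappa^2|\mathcal N|)^\kappa=(\kappa\log n/\eta)^{O(\kappa)}. \tag{1}
$$

**Lemma 4.1.** *Let $y$ be an integral flow with $\sum_e y(e)\le n^2$, and suppose that $\partial y$ is supported on a set $B$ with $|B|\le\kappa$. For every $\lambda\in[1,2]$ there is a flow $z$ with*
$$
\lambda y\le z\le(\lambda+\eta)\,y
\qquad\text{and}\qquad
\partial z\in\mathcal C(B).
$$

*Proof.* Decompose $y$ into directed cycles and unit directed paths, where each path goes from a vertex of positive imbalance to a vertex of negative imbalance.

Form an auxiliary graph $J$ on $B$. It has an edge $f=(p,q)$ whenever some path of the decomposition goes from $p$ to $q$. No vertex is both the start and the end of a path, so $J$ has no antiparallel edges. For such an edge $f$, let $m_f$ be the number of these paths, let $g_f$ be the sum of their incidence vectors, and put $\chi_f=\chi_p-\chi_q$. Then
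$$
1\le m_f\le n^2,\qquad
\partial g_f=m_f\chi_f,\qquad
\sum_f g_f\le y,\qquad
\partial y=\sum_f m_f\chi_f .
$$

Ignoring directions, choose a maximum-weight spanning forest $F$ of $J$ with respect to the weights $m_f$. For an edge $f\notin F$, the vector $\chi_f$ is a signed sum of the vectors $\chi_{f'}$ along the path in $F$ joining its endpoints. Every edge $f'$ on this path has $m_{f'}\ge m_f$, since otherwise an exchange would increase the weight of $F$. The graph $J$ has at most $\kappa^2$ edges. We can therefore write
$$
\partial y=\sum_{f\in F}a_f\chi_f,
\qquad |a_f|\le\kappa^2m_f .
$$

For each $f\in F$, choose the integer $s_f$ with $2^{s_f}\le m_f<2^{s_f+1}$. The interval
$$
[\lambda a_f,\ \lambda a_f+\eta\,m_f]
$$
has length at least $\eta2^{s_f}$. Hence there are $\theta_f\in[0,\eta]$ and $j_f\in\mathbb Z$ with
$$
\lambda a_f+\theta_fm_f=j_f\,\eta\,2^{s_f}.
$$
The absolute value of this number is at most $(2\kappa^2+1)m_f<(4\kappa^2+2)2^{s_f}$, so it belongs to $\mathcal N$.

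Now set
$$
z=\lambda y+\sum_{f\in F}\theta_fg_f .
$$
Since $\sum_f g_f\le y$, we have $\lambda y\le z\le(\lambda+\eta)y$. Finally,
$$
\partial z=\sum_{f\in F}(\lambda a_f+\theta_fm_f)\,\chi_f\in\mathcal C(B),
$$
because $F$ has fewer than $\kappa$ edges. ∎

## 5 The dynamic program for graphs of small treewidth

Throughout this section $\vec G$ has treewidth at most $t$, and $r\in U$ is a fixed terminal.

### 5.1 A shallow decomposition

We use a rooted binary tree $\mathcal T$ whose leaves correspond bijectively to the arcs of $\vec G$. For a node $u$, let $E_u$ be the set of arcs at the leaves below it. Define its *boundary* as
$$
B_u=\{r\}\cup\big(V(E_u)\cap V(E\setminus E_u)\big).
$$
The boundary of the root is $\{r\}$.

**Lemma 5.1.** *In time $2^{O(t)}n^{O(1)}$ one can compute such a tree of depth $D=O(\log n)$ in which every boundary has size at most $\kappa=6t+7$.*

*Proof.* Korhonen's algorithm [Kor21] finds a tree decomposition of width at most $2t+1$ in time $2^{O(t)}n$. Bodlaender and Hagerup [BH98] show how to convert a decomposition of width $t'$, in polynomial time, into a binary one of width at most $3t'+2$ and depth $O(\log n)$. The resulting bags have size at most $6t+6$.

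Assign each arc to one bag containing its endpoints. At each node, attach a balanced binary tree whose leaves are the arcs assigned there. Remove subtrees that contain no arcs, split nodes with three children, and suppress nodes with one child. The depth remains $O(\log n)$.

Every resulting set $E_u$ consists of some arcs assigned to one original node, together with all arcs assigned below some of its children. By the connectivity property of tree decompositions, a vertex incident to both $E_u$ and $E\setminus E_u$ belongs to the bag of that original node. Adding $r$ gives $|B_u|\le6t+7$. ∎

We use the definitions of Section 4 with this $\kappa$ and with
$$
\eta=\frac1{\lceil (D+1)/\varepsilon\rceil}.
$$

### 5.2 The dynamic program

#### The table

For a node $u$ and a set $S\subseteq E_u$, let
$$
W_u(S)=V(S)\cup\big(U\cap V(E_u)\big)\cup\{r\}.
$$
We call $S$ *admissible at $u$* if every component of $(W_u(S),S)$ meets $B_u$. The *trace* of an admissible set is the partition of $W_u(S)\cap B_u$ induced by these components.

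A *partial solution at $u$* is a pair $(S,z)$ satisfying three conditions:

- **(T1)** $S\subseteq E_u$ is admissible at $u$.
- **(T2)** $z$ is a flow in $\vec G$ with $z\ge\mathbf 1_S$.
- **(T3)** $\partial z\in\mathcal C(B_u)$.

The flow $z$ may be fractional and may use arcs outside $E_u$. Only $S$ is used to certify connectivity.

The *type* of $(S,z)$ consists of the trace of $S$ and the vector $\partial z$, and its *cost* is $c(z)$. For every node and every type, the table stores the cheapest partial solution generated by the procedure below, if there is one.

#### Merging partial solutions

**Lemma 5.2.** *Let $u_1,u_2$ be the children of $u$, and let $S_i$ be admissible at $u_i$ for $i=1,2$. The traces of $S_1$ and $S_2$ determine whether $S_1\cup S_2$ is admissible at $u$. If it is, they also determine its trace.*

*Proof.* Write $W_i=W_{u_i}(S_i)$. Then
$$
W_u(S_1\cup S_2)=W_1\cup W_2,\qquad
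W_1\cap W_2\subseteq B_{u_1}\cap B_{u_2},\qquad
W_i\cap B_u\subseteq B_{u_i}.
$$
Every component of $(W_i,S_i)$ meets $B_{u_i}$. The components of the union therefore correspond to the classes obtained by repeatedly merging intersecting classes of the two traces. By the last inclusion, a component and its class have the same intersection with $B_u$. Both assertions follow. ∎

#### Initializing the table

Let $u$ be a leaf with $E_u=\{e\}$. For each admissible $S\in\{\emptyset,\{e\}\}$ and each $b\in\mathcal C(B_u)$, generate the partial solution
$$
\big(S,\ \mathbf 1_S+\operatorname{flow}(b-\partial\mathbf 1_S)\big).
$$

#### Updating the table

Let $u$ have children $u_1,u_2$. Consider every pair of stored partial solutions $(S_1,z_1)$ and $(S_2,z_2)$ at these children for which $S_1\cup S_2$ is admissible at $u$. For each $b\in\mathcal C(B_u)$, generate
$$
\big(S_1\cup S_2,\ \ z_1+z_2+\operatorname{flow}(b-\partial z_1-\partial z_2)\big).
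$$

In both cases the argument of $\operatorname{flow}$ has coordinate sum zero, and the generated pair satisfies (T1)–(T3).

### 5.3 Analysis

Fix an optimal tour, and let $y$ be its vector of arc multiplicities. For a node $u$, let $y_u$ agree with $y$ on $E_u$ and be zero elsewhere. Let $S_u^*$ be the support of $y_u$.

The set $S_u^*$ is admissible at $u$. Indeed, every vertex of $W_u(S_u^*)$ lies on the tour. From such a vertex, follow the tour towards $r$. The walk uses only arcs of $S_u^*$ until it first reaches $B_u$.

The imbalance $\partial y_u$ is supported on $B_u$, because $y$ is a circulation. If $u$ has depth $i$, put
$$
\lambda_u=1+(D-i)\eta .
$$
Then $1\le\lambda_u$ and $\lambda_u+\eta\le1+\varepsilon\le2$. Applying Lemma 4.1 separately at each node, we obtain flows $z_u^*$ with
$$
\lambda_u\,y_u\le z_u^*\le(\lambda_u+\eta)\,y_u,
\qquad
\partial z_u^*\in\mathcal C(B_u). \tag{2}
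$$
Thus $(S_u^*,z_u^*)$ is a partial solution at $u$.

**Lemma 5.3.** *For every node $u$, the table contains a partial solution that has the same type as $(S_u^*,z_u^*)$ and costs at most $c(z_u^*)$.*

*Proof.* We use induction from the leaves.

If $u$ is a leaf, the vector $z_u^*-\mathbf 1_{S_u^*}$ is nonnegative. It is therefore a feasible solution of the minimum-cost flow problem solved for $S=S_u^*$ and $b=\partial z_u^*$. The claim follows.

Suppose that $u$ has children $u_1,u_2$. We have $\lambda_{u_i}+\eta=\lambda_u$ and $y_{u_1}+y_{u_2}=y_u$. By (2),
$$
z_{u_1}^*+z_{u_2}^*\le\lambda_u\,y_u\le z_u^* .
$$
Hence
$$
f=z_u^*-z_{u_1}^*-z_{u_2}^*
$$
is nonnegative, so it is a flow.

Let $(S_i,z_i)$ be the stored partial solutions supplied by the induction hypothesis. Since $S_u^*=S_{u_1}^*\cup S_{u_2}^*$, Lemma 5.2 shows that $S_1\cup S_2$ is admissible and has the same trace as $S_u^*$.

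Consider the update with $b=\partial z_u^*$. Its flow problem has imbalance
$$
b-\partial z_1-\partial z_2=\partial f,
$$
so its optimum is at most $c(f)$. The generated partial solution has the required type, and its cost is at most
$$
c(z_{u_1}^*)+c(z_{u_2}^*)+c(f)=c(z_u^*). \qquad\qquad ∎
$$

*Proof of Theorem 1.3.* By Lemma 5.3 and (2), the root stores a partial solution $(S,z)$ with
$$
c(z)\le(1+\varepsilon)\,c(y)=(1+\varepsilon)\,\mathsf{OPT}.
$$
The root boundary is $\{r\}$, and $\mathcal C(\{r\})=\{0\}$. Therefore $z$ is a circulation. Admissibility at the root means that $(V(S)\cup U,S)$ is connected. Lemma 2.1 now gives a tour of cost at most $(1+\varepsilon)\mathsf{OPT}$.

Each node has $\kappa^{O(\kappa)}$ possible traces. By (1) and the choice of $\eta$, it has $(t\log n/\varepsilon)^{O(t)}$ types. An update enumerates two child types and one rounded imbalance, and solves one minimum-cost flow problem on data of polynomial encoding length. The total running time is therefore
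$$
(t\log n/\varepsilon)^{O(t)}\,|I|^{O(1)}.
$$

It remains to simplify this bound. If $\log n\le t^2$, then $(\log n)^{O(t)}=t^{O(t)}$. Otherwise $t<\sqrt{\log n}$, and $(\log n)^{O(t)}=n^{o(1)}$. In both cases the running time is at most $(t/\varepsilon)^{O(t)}|I|^{O(1)}$. ∎

## 6 The dependence on the accuracy

The reduction of Marx, Salmasi and Sidiropoulos limits how far Theorem 1.3 can be improved.

**Proposition 6.1.** *Unless FPT $=$ W[1], there is no computable function $\phi$ such that ATSP on digraphs of pathwidth $t$ has a $(1+\varepsilon)$-approximation running in time $\phi(t)\,(|I|/\varepsilon)^{O(1)}$ for all $\varepsilon\in(0,1)$.*

*Proof.* The lower-bound section of [MSS16] gives a polynomial-time reduction from Clique with parameter $k$ to ATSP. The resulting digraph has pathwidth $O(k)$ and positive integer costs bounded by some $M$ that is polynomial in the input size.

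On this digraph, $\mathsf{OPT}\le n^2M$. For $\varepsilon=1/(n^2M+1)$, a $(1+\varepsilon)$-approximate tour has integer cost less than $\mathsf{OPT}+1$, so it is optimal. An algorithm with the stated running time would thus solve Clique in time $\phi'(k)$ times a polynomial, for a computable function $\phi'$. ∎

## References

- [BFF+25] V. Blažej, A. E. Feldmann, F. Fioravantes, P. Rzążewski, O. Suchý. Parameterized complexity of directed traveling salesman problem. ISAAC 2025; arXiv:2506.22127.
- [BH98] H. L. Bodlaender, T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.* 27, 1998.
- [BLW17] G. Borradaile, H. Le, C. Wulff-Nilsen. Minor-free graphs have light spanners. FOCS 2017.
- [CCC+25] H.-C. Chang, V. Cohen-Addad, J. Conroy, H. Le, M. Pilipczuk, M. Pilipczuk. Embedding planar graphs into graphs of treewidth $O(\log^3 n)$. SODA 2025.
- [CLPP23] V. Cohen-Addad, H. Le, M. Pilipczuk, M. Pilipczuk. Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1. FOCS 2023.
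- [DHK11] E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Contraction decomposition in $H$-minor-free graphs and algorithmic applications. STOC 2011.
- [ES14] J. Erickson, A. Sidiropoulos. A near-optimal approximation algorithm for asymmetric TSP on embedded graphs. SoCG 2014.
- [FGM+26] Z. Friggstad, F. Grandoni, R. Mousavi, K. Ren, M. R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018.
- [HY26] M. Hajiaghayi, C. Yun. A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498.
- [Kor21] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
- [Lam14] M. Lampis. Parameterized approximation schemes using graph widths. ICALP 2014.
- [Le26] H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072. The minor-free case is in Section 5.
- [MNSS21] I. Mannens, J. Nederlof, C. Swennenhuis, K. Szilágyi. On the parameterized complexity of the connected flow and many visits TSP problem. WG 2021.
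- [MSS16] D. Marx, A. Salmasi, A. Sidiropoulos. Constant-factor approximations for asymmetric TSP on nearly-embeddable graphs. APPROX 2016; arXiv:1601.01372.
- [OS11] S. Oveis Gharan, A. Saberi. The asymmetric traveling salesman problem on graphs with bounded genus. SODA 2011.
- [STV20] O. Svensson, J. Tarnawski, L. A. Végh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. *J. ACM* 67, 2020.
- [TV22] V. Traub, J. Vygen. An improved approximation algorithm for the asymmetric traveling salesman problem. *SIAM J. Comput.* 51, 2022.
- [Vyg26] J. Vygen. Better approximation guarantee for asymmetric TSP. arXiv:2603.14334.
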